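\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\providecommand{\fiint}{\fint\!\!\!\fint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\data}{\mathit{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of higher integrability]{A short proof of gradient higher integrability for degenerate parabolic double-phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

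\begin{abstract}
We give a short proof of the theorem of Kim, Kinnunen and Moring on the higher integrability of the gradient for degenerate parabolic double-phase systems. The reverse H\"older inequality is deduced directly from an energy estimate by the classical Poincar\'e and Gagliardo--Nirenberg inequalities on time slices. The argument needs no phase analysis, no gluing lemma and no Sobolev--Poincar\'e inequality adapted to the double-phase structure.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\RR^n$, $n\ge2$, be bounded and open, let $\Om_T=\Om\times(0,T)$ and let $2\le p<q<\infty$. We consider weak solutions $u:\Om_T\to\RR^N$, $N\ge1$, to
\begin{equation}\label{system}
u_t-\dv\mA(z,\na u)=-\dv\bigl(|F|^{p-2}F+a(z)|F|^{q-2}F\bigr)\quad\text{in }\Om_T,
\end{equation}
where $z=(x,t)$. The associated energy density is
\[
H(z,\sigma)=\sigma^p+a(z)\sigma^q,\qquad\sigma\ge0,
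\]
and the source term satisfies $H(z,|F|)\in L^1(\Om_T)$. For the Carath\'eodory field $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ we require
\begin{equation}\label{structure}
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|)\quad\text{and}\quad|\mA(z,\xi)|\le L\bigl(|\xi|^{p-1}+a(z)|\xi|^{q-1}\bigr)
\end{equation}
for almost all $z$ and all $\xi$, with $0<\nu\le L<\infty$. The coefficient $a$ is non-negative and bounded, and for some $\alpha\in(0,1]$ we have
\begin{equation}\label{gap}
q\le p+\frac{2\alpha}{n+2}\quad\text{and}\quad
|a(x,t)-a(x',t')|\le[a]_\alpha\bigl(|x-x'|^\alpha+|t-t'|^{\frac\alpha2}\bigr)\quad\text{in }\Om_T.
\end{equation}

We recall the background briefly. Elliptic double-phase problems originate in the work of Zhikov \cite{Z}, and their regularity theory was developed in \cite{ELM,CM}, among others. For parabolic systems, higher integrability of the gradient is due to Giaquinta and Struwe \cite{GS} in the case of quadratic growth and to Kinnunen and Lewis \cite{KL} in the case of $p$-growth. Kim, Kinnunen and Moring \cite{KKM} proved it for \eqref{system} by working with two intrinsic geometries, one for each phase. Their phase analysis has since been adapted to singular systems \cite{KS} and to other gap conditions and growth functions \cite{CGK,KOS,O,SS}.

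Our aim is a simpler proof of the main result of \cite{KKM}. To state it, let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
\[
\data=\bigl(n,N,p,q,\alpha,\nu,L,[a]_\alpha,\|H(z,|\na u|)\|_{L^1(\Om_T)},\|H(z,|F|)\|_{L^1(\Om_T)}\bigr).
\]

\begin{theorem}\label{main}
Let $u$ be a weak solution to \eqref{system} under the conditions \eqref{structure} and \eqref{gap}. There are $\ep_0=\ep_0(\data)>0$ and $c=c(\data,\|a\|_{L^\infty(\Om_T)})\ge1$ for which
\begin{align*}
\fiint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz
&\le c\left(\fiint_{Q_{2r}(z_0)}H(z,|\na u|)\,dz\right)^{1+\frac{\ep q}2}\\
&\qquad+c\left(\fiint_{Q_{2r}(z_0)}\bigl(H(z,|F|)+1\bigr)^{1+\ep}\,dz\right)^{\frac q2}
\end{align*}
whenever $Q_{2r}(z_0)\subset\Om_T$ and $0<\ep<\ep_0$.
\end{theorem}

This is \cite[Theorem 1.1]{KKM}, except that the constants there also depend on the diameter of $\Om$ and on $\|u\|_{L^\infty(0,T;L^2(\Om))}$. Weak solutions are defined as in \cite{KKM}, see Definition~\ref{solution}. The theorem was extended to the natural energy class in \cite{KKS} by Lipschitz truncation. That class is covered here as well, by Remark~\ref{natural}.

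The closest earlier work, and the simplest proof known to us, is that of H\"ast\"o and Ok \cite{HO}. They treat systems without a source term under generalized Orlicz growth, including the singular range. They remove the phase analysis by using a single family of cylinders
\begin{equation}\label{cylinders}
B_\rho(x_0)\times\Bigl(t_0-\frac{\la^2}{\La}\rho^2,\,t_0+\frac{\la^2}{\La}\rho^2\Bigr),\qquad H(z_0,\la)=\La,
\end{equation}
and they also remove the dependence on the $L^\infty(L^2)$ norm of $u$. In both \cite{KKM} and \cite{HO}, the reverse H\"older inequality comes from combining a Caccioppoli inequality with Sobolev--Poincar\'e inequalities that have to be proved for the growth function in question. In \cite{KKM} this means estimating the integral of $H(z,|u-u_Q|/\rho)$ over a cylinder $Q$. That requires a gluing lemma, several parabolic Poincar\'e inequalities, and a bound for $u-u_Q$ on time slices obtained by iteration.

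The contribution of this paper is to bypass that stage, by means of the following observations.
\begin{enumerate}
\item On a stopping time cylinder the energy is already known to be of order $\La$, so the term containing the flux need not be absorbed. The normalized flux is bounded in $L^{q'}$, where $q'=q/(q-1)$, and H\"older's inequality leaves only an unweighted $L^q$ norm of the solution. Thus $H$ is never evaluated at the oscillation of $u$. All we need to know about $a$ is that $H(z,\la)\approx\La$ for the one value $\la$.
\item The remaining $L^q$ norm still contains the cut-off function. Hence the Gagliardo--Nirenberg inequality produces exactly the supremum that stands on the left-hand side of the energy estimate. We divide by this supremum and never have to estimate it.
\item If we subtract the time-dependent weighted mean of \cite{GS} from $u$, then the only Poincar\'e inequality needed in this argument is the usual one on a ball.
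\end{enumerate}
The outcome is Lemma~\ref{reverse}, which takes the place of Lemmas 2.4 and 2.5 and Sections 3 and 4 of \cite{KKM}.

The other ideas are known, and we include their proofs in the short form that suffices here. The scheme of stopping time, covering and Fubini's theorem is from \cite{KL}. The use of \eqref{gap} to control the oscillation of $a$ on a stopping time cylinder is from \cite{KKM}. The use of the cylinders \eqref{cylinders} at all points, and of a simultaneous mollification in space and time, follows \cite{HO}.

\section{Energy estimate}
Throughout the paper we abbreviate
\[
h=H(z,|\na u|),\qquad f=H(z,|F|),\qquad g=h+f,
\]
and we denote the total flux by
\[
G=\mA(z,\na u)-|F|^{p-2}F-a(z)|F|^{q-2}F.
\]
Then \eqref{system} reads $u_t=\dv G$.

\begin{definition}\label{solution}
By a weak solution to \eqref{system} we mean a function $u\in C(0,T;L^2(\Om,\RR^N))\cap L^q(0,T;W^{1,q}(\Om,\RR^N))$ such that
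\[
\iint_{\Om_T}(-u\cdot\varphi_t+G\cdot\na\varphi)\,dz=0\quad\text{for all }\varphi\in C_0^\infty(\Om_T,\RR^N).
\]
\end{definition}

From now on $u$ is a weak solution. The structure of the system enters only through three pointwise inequalities.

\begin{lemma}\label{pointwise}
There is $c=c(p,q,\nu,L)$ such that, for almost every $z\in\Om_T$ and every $\la>0$,
\begin{align}
G\cdot\na u&\ge\tfrac\nu2h-cf,\label{coercive}\\
\la|G|&\le cH(z,\la)^{\frac1q}\bigl(g+H(z,\la)\bigr)^{\frac1{q'}},\label{flux}\\
\frac{|\na u|}\la&\le\Bigl(\frac h{H(z,\la)}\Bigr)^{\frac1p}+\Bigl(\frac h{H(z,\la)}\Bigr)^{\frac1q}.\label{gradient}
\end{align}
\end{lemma}

\begin{proof}
Young's inequality and \eqref{structure} give \eqref{coercive}. With $\sigma=\max\{|\na u|,|F|,\la\}$ we have
\[
\la|G|\le(L+1)\frac\la\sigma H(z,\sigma),\qquad
\frac\la\sigma\le\Bigl(\frac{H(z,\la)}{H(z,\sigma)}\Bigr)^{\frac1q},\qquad
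H(z,\sigma)\le g+H(z,\la),
\]
and \eqref{flux} follows. For \eqref{gradient}, take $\mu=|\na u|/\la$ in $H(z,\mu\la)\ge\min\{\mu^p,\mu^q\}H(z,\la)$.
\end{proof}

In particular $G\in L^{q'}(\Om_T)$, by \eqref{flux} with $\la=1$. In the next lemma the flux is deliberately left on the right-hand side.

\begin{lemma}\label{energy}
Let $B\times I\subset\Om_T$, where $B$ is a ball and $I$ is an open interval. Let $\chi\in C_0^\infty(B)$, $\chi\not\equiv0$, and $\zeta\in C_0^\infty(I)$ take values in $[0,1]$, and set
\begin{equation}\label{v}
\eta(x,t)=\chi(x)\zeta(t),\qquad v(x,t)=u(x,t)-\frac{\int_Bu(y,t)\chi(y)^2\,dy}{\int_B\chi(y)^2\,dy}.
\end{equation}
Then, with $c=c(p,q,\nu,L)$,
\[
\esssup_{t\in I}\int_B|\eta v|^2\,dx+\iint_{B\times I}\eta^2g\,dz
\le c\iint_{B\times I}\bigl(|G||\na\eta|+|v||\eta_t|\bigr)|\eta v|\,dz+c\iint_{B\times I}f\,dz.
\]
\end{lemma}

\begin{proof}
Fix a non-negative $\phi\in C_0^\infty(Q_1(0))$ with integral one. Let $u_\delta$ and $G_\delta$ be the convolutions of $u$ and $G$ with $\delta^{-n-2}\phi(x/\delta,t/\delta^2)$, and define $v_\delta$ by \eqref{v} with $u_\delta$ in place of $u$. For small $\delta$ we have $\partial_tu_\delta=\dv G_\delta$ pointwise near $\supp\eta$. Since $u_\delta-v_\delta$ depends only on $t$ and $\int_B\chi^2v_\delta\,dx=0$,
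\[
\int_B\eta^2v_\delta\cdot\partial_tv_\delta\,dx=\int_B\eta^2v_\delta\cdot\partial_tu_\delta\,dx=-\int_BG_\delta\cdot\na(\eta^2v_\delta)\,dx.
\]
Integration in time up to $t_*\in I$ gives
\begin{equation}\label{mollified}
\begin{split}
&\frac12\int_B|\eta v_\delta|^2(x,t_*)\,dx+\iint_{\{t<t_*\}}\eta^2G_\delta\cdot\na u_\delta\,dz\\
&\qquad\le\iint_{B\times I}\bigl(2|G_\delta||\na\eta|+|v_\delta||\eta_t|\bigr)|\eta v_\delta|\,dz.
\end{split}
\end{equation}
As $\delta\to0$, we have $v_\delta\to v$ and $\na u_\delta\to\na u$ in $L^q(\supp\eta)$, and $G_\delta\to G$ in $L^{q'}(\supp\eta)$. Hence \eqref{mollified} holds without the subscript $\delta$ for almost every $t_*$. We insert \eqref{coercive}, take the essential supremum over $t_*$ of each of the two non-negative terms on the left, and add $\iint\eta^2f\,dz$ to both sides.
\end{proof}

The following remark is not needed for Theorem~\ref{main} as stated.

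\begin{remark}\label{natural}
The theorem remains true if we only assume that $u\in C(0,T;L^2)\cap L^1(0,T;W^{1,1})$ and $h\in L^1(\Om_T)$. The stronger assumption is used only for the limit in \eqref{mollified}, and this limit can be justified by the familiar mollification argument for double-phase integrals, compare \cite{ELM,HO}. Indeed, $u\in L^p_{\rm loc}$ by Poincar\'e's inequality on time slices, and then $u\in L^q_{\rm loc}$ by \eqref{GN} below, applied to cut-offs of $u$. So only the term $G_\delta\cdot\na u_\delta$ needs attention.

Let $z\in\supp\eta$ and $\la=|\na u_\delta(z)|$, and let $C$ denote constants independent of $z$ and of small $\delta$. Differentiating the kernel and using the $L^2$ bound on time slices gives $\la\le C\delta^{-(n+2)/2}$. Thus $\delta^\alpha\la^q\le C\la^p$ by \eqref{gap}. For $w\in Q_\delta(z)$, Jensen's inequality now yields
\[
H(w,\la)\le C\Bigl(\la^p+\la^q\inf_{Q_\delta(z)}a\Bigr)\le Cg_\delta(z),
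\]
where $g_\delta$ is the mollification of $g$. By \eqref{flux}, $\la|G(w)|\le C(g(w)+g_\delta(z))$. Integrating in $w$ against the kernel, we obtain $|G_\delta||\na u_\delta|\le Cg_\delta$ on $\supp\eta$. Since $g_\delta\to g$ in $L^1(\supp\eta)$, Vitali's convergence theorem shows that $G_\delta\cdot\na u_\delta\to G\cdot\na u$ in $L^1(\supp\eta)$.
\end{remark}

\section{Reverse H\"older inequality}
We fix the exponents
\[
s=\frac{nq}{n+2}\quad\text{and}\quad\theta=\frac sp.
\]
Here $s>1$ because $n\ge2$ and $q>2$, and $\theta<1$ because $q<p+2p/n$ by \eqref{gap}.

We use two classical inequalities on a ball $B\subset\RR^n$ of radius $R$. The first is Poincar\'e's inequality
\begin{equation}\label{poincare}
\fint_B|\psi-\psi_B|^m\,dx\le c(n,N,m)\fint_B|R\na\psi|^m\,dx
\end{equation}
for $\psi\in W^{1,m}(B,\RR^N)$, $1\le m<\infty$, where $\psi_B$ is the mean of $\psi$. The second is the Gagliardo--Nirenberg inequality
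\begin{equation}\label{GN}
\fint_B|\psi|^q\,dx\le c(n,N,q)\fint_B|R\na\psi|^s\,dx\left(\fint_B|\psi|^2\,dx\right)^{\frac sn}
\end{equation}
for $\psi\in W_0^{1,s}(B,\RR^N)\cap L^2(B,\RR^N)$, see \cite[Chapter I, Sections 2 and 3]{D}.

The dilates of a cylinder $\mQ=B_\rho(x_0)\times(t_0-\tau,t_0+\tau)$ are denoted by $\mu\mQ=B_{\mu\rho}(x_0)\times(t_0-\mu^2\tau,t_0+\mu^2\tau)$.

\begin{lemma}\label{reverse}
Let $\la,\La>0$ and $K\ge1$. Let $\mQ$ be a cylinder as above with $\tau=\la^2\rho^2/\La$ and $2\mQ\subset\Om_T$. Suppose that
\begin{equation}\label{intrinsic}
\frac\La K\le H(z,\la)\le K\La\ \text{ for all }z\in2\mQ
\qquad\text{and}\qquad
\fiint_{2\mQ}g\,dz\le\La\le\fiint_{\mQ}g\,dz.
\end{equation}
Then, with $c_1=c_1(n,N,p,q,\nu,L,K)$,
\begin{equation}\label{RH}
\La\le c_1\fiint_{2\mQ}\bigl(\La^{1-\theta}h^\theta+f\bigr)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Write $2\mQ=B\times I$, and let $\|\cdot\|_m$ be the $L^m$ norm on $2\mQ$ with respect to normalized Lebesgue measure. We need a positive lower bound for
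\[
X=\fiint_{2\mQ}\Bigl(\Bigl(\frac h\La\Bigr)^\theta+\frac f\La\Bigr)\,dz.
\]
By \eqref{flux}, \eqref{gradient} and the first condition in \eqref{intrinsic},
\[
\Bigl|\frac{\la G}\La\Bigr|^{q'}\le c\Bigl(\frac g\La+1\Bigr)
\quad\text{and}\quad
\Bigl|\frac{\na u}\la\Bigr|^p\le c\,\frac h\La+c\Bigl(\frac h\La\Bigr)^{\frac pq}
\quad\text{in }2\mQ.
\]
Hence the second condition in \eqref{intrinsic} and Jensen's inequality give
\begin{equation}\label{norms}
\Bigl\|\frac{\la G}\La\Bigr\|_{q'}+\Bigl\|\frac{\na u}\la\Bigr\|_p\le c
\qquad\text{and}\qquad
\Bigl\|\frac{\na u}\la\Bigr\|_s^s\le c\bigl(X+X^{\frac pq}\bigr).
\end{equation}

Choose $\eta$ in \eqref{v} with $\eta=1$ in $\mQ$, $|\na\eta|\le2/\rho$ and $|\eta_t|\le1/\tau$, and set
\[
V=\frac v{\la\rho}\quad\text{and}\quad S=1+\esssup_{t\in I}\fint_B|\eta V|^2\,dx.
\]
Note that $S<\infty$, since $u\in C(0,T;L^2)$. As $\chi=1$ in $B_\rho(x_0)$, the weighted mean in \eqref{v} differs from $u_B(t)$ by at most $2^n\fint_B|u-u_B(t)|\,dx$. Thus \eqref{poincare}, applied on each time slice, gives
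\begin{equation}\label{slices}
\|V\|_m\le c\Bigl\|\frac{\na u}\la\Bigr\|_m\quad\text{for }m\in\{s,p\}.
\end{equation}

We divide the estimate of Lemma~\ref{energy} by $\La|2\mQ|=8\la^2\rho^2|B|$. The first term on the left becomes $(S-1)/8$, and the second is at least $2^{-n-2}$ by \eqref{intrinsic}. Therefore
\begin{equation}\label{key}
S\le c\fiint_{2\mQ}\Bigl(\frac{\la|G|}\La+|V|\Bigr)|\eta V|\,dz+cX\le c\|\eta V\|_q+cX.
\end{equation}
In the last step we used H\"older's inequality, \eqref{norms}, \eqref{slices} and $q'<2\le p$.

Next we apply \eqref{GN} to $\eta V$ on each time slice and average in time. Since $|\rho\na(\eta V)|\le|\na u|/\la+2|V|$, it follows from \eqref{slices} and \eqref{norms} that
\[
\|\eta V\|_q^q\le c\|\rho\na(\eta V)\|_s^s\,S^{\frac sn}\le c\bigl(X+X^{\frac pq}\bigr)S^{\frac q{n+2}}.
\]
We insert this in \eqref{key} and divide by $S\ge1$ to obtain
\[
1\le c\bigl(X+X^{\frac pq}\bigr)^{\frac1q}+cX.
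\]
This bounds $X$ from below by a positive constant depending only on $n,N,p,q,\nu,L$ and $K$.
\end{proof}

\section{The proof of Theorem~\ref{main}}
We first find a cylinder satisfying \eqref{intrinsic} around almost every point where $g$ is large. A covering argument then turns \eqref{RH} into an estimate for level sets, which we integrate.

Fix $Q_{2r}=Q_{2r}(z_0)\subset\Om_T$ and set
\[
\la_0^2=\fiint_{Q_{2r}}(g+1)\,dz,\qquad M=\frac1{|Q_1|}\iint_{\Om_T}g\,dz,\qquad K=1+12[a]_\alpha M^{\frac\alpha{n+2}},\qquad\kappa=6K.
\]
For $j=0,1,2,\dots$ let
\[
U_j=Q_{(2-2^{-j})r}(z_0),\qquad d_j=2^{-j-1}r,\qquad
\La_j=\bigl(1+\|a\|_{L^\infty(\Om_T)}\bigr)\bigl((2^{j+2}\kappa)^{n+2}\la_0^2\bigr)^{\frac q2}.
\]
Then $U_0=Q_r(z_0)$, and $Q_{d_j}(w)\subset U_{j+1}\subset Q_{2r}$ for every $w\in U_j$. In the next two subsections $j$ and $\La>\La_j$ are fixed.

\subsection{Stopping time argument}
Let $E$ be the set of those $w=(x_w,t_w)\in U_j$ with $g(w)>\La$ that are Lebesgue points of $g$ with respect to the cylinders $Q_\rho(w)$. It contains almost every point of $U_j\cap\{h>\La\}$. For $w\in E$, define $\la_w>0$ by $H(w,\la_w)=\La$. Since $H(w,\sigma)\le(1+\|a\|_{L^\infty(\Om_T)})\sigma^q$ for $\sigma\ge1$, the condition $\La>\La_j$ implies
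\begin{equation}\label{large}
\la_w^2>(2^{j+2}\kappa)^{n+2}\la_0^2\ge1.
\end{equation}
In particular $\la_w^2\le\la_w^p\le\La$. Hence the cylinder
\[
B_\rho(x_w)\times\Bigl(t_w-\frac{\la_w^2}\La\rho^2,\,t_w+\frac{\la_w^2}\La\rho^2\Bigr)
\]
is contained in $Q_\rho(w)$ and occupies the fixed fraction $\la_w^2/\La$ of its measure. The mean of $g$ over this cylinder is continuous in $\rho\in(0,d_j]$ and tends to $g(w)>\La$ as $\rho\to0$. Let $\rho_w$ be the largest $\rho\in(0,d_j]$ for which the mean is at least $\La$, and let $\mQ_w$ be the corresponding cylinder. Then
\begin{equation}\label{small}
\la_w^2\rho_w^{n+2}=\frac{\La|\mQ_w|}{|Q_1|}\le\frac1{|Q_1|}\iint_{\mQ_w}g\,dz\le\min\bigl\{\la_0^2(2r)^{n+2},M\bigr\}.
\end{equation}
The first bound in \eqref{small} and \eqref{large} give $\kappa\rho_w<d_j$. By the maximality of $\rho_w$,
\begin{equation}\label{stop}
\fiint_{\mu\mQ_w}g\,dz<\La\le\fiint_{\mQ_w}g\,dz\quad\text{for }1<\mu\le\kappa.
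\end{equation}
The second bound in \eqref{small}, together with \eqref{gap} and $\la_w\ge1$, shows that for $z\in Q_{6\rho_w}(w)$
\[
|H(z,\la_w)-\La|\le12[a]_\alpha\rho_w^\alpha\la_w^q\le12[a]_\alpha\bigl(\la_w^2\rho_w^{n+2}\bigr)^{\frac\alpha{n+2}}\la_w^p\le(K-1)\la_w^p.
\]
Both $H(z,\la_w)$ and $\La$ are at least $\la_w^p$, so that
\begin{equation}\label{compare}
\frac\La K\le H(z,\la_w)\le K\La\quad\text{for }z\in Q_{6\rho_w}(w).
\end{equation}

By \eqref{stop} and \eqref{compare}, Lemma~\ref{reverse} applies to $\mQ_w$. Choose $\beta=\beta(\data)\in(0,1)$ with $c_1(\beta^\theta+\beta)\le\frac12$. The values $h\le\beta\La$ and $f\le\beta\La$ contribute at most $\La/2$ to the right-hand side of \eqref{RH}, and thus
\begin{equation}\label{local}
\La|2\mQ_w|\le2c_1\La^{1-\theta}\iint_{2\mQ_w\cap\{h>\beta\La\}}h^\theta\,dz+2c_1\iint_{2\mQ_w\cap\{f>\beta\La\}}f\,dz.
\end{equation}

\subsection{Vitali type covering argument}
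Successively for $i=0,1,2,\dots$, select a maximal disjoint family among those cylinders $2\mQ_w$, $w\in E$, that satisfy $2^{-i-1}d_j<\rho_w\le2^{-i}d_j$ and meet no cylinder selected earlier. The selected cylinders are open and disjoint, so their centers form a countable set $D\subset E$. We claim that
\begin{equation}\label{cover}
E\subset\bigcup_{w\in D}\kappa\mQ_w.
\end{equation}
Let $z\in E$. By maximality there is $w\in D$ with $2\mQ_z\cap2\mQ_w\ne\emptyset$ and $\rho_z\le2\rho_w$. Then $z\in Q_{6\rho_w}(w)$, and \eqref{compare} gives
\[
H(z,K\la_w)\ge KH(z,\la_w)\ge\La=H(z,\la_z).
\]
Hence $\la_z\le K\la_w$. It follows that $|x_z-x_w|<\kappa\rho_w$ and
\[
|t_z-t_w|<\frac{4\la_z^2\rho_z^2+4\la_w^2\rho_w^2}\La\le(16K^2+4)\frac{\la_w^2\rho_w^2}\La\le\kappa^2\frac{\la_w^2\rho_w^2}\La,
\]
which proves \eqref{cover}.

By \eqref{cover} and \eqref{stop}, the integral of $h$ over $U_j\cap\{h>\La\}$ is at most $\kappa^{n+2}\sum_{w\in D}\La|\mQ_w|$. The cylinders $2\mQ_w$, $w\in D$, are disjoint subsets of $U_{j+1}$. Summing \eqref{local}, we conclude that
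\begin{equation}\label{level}
\iint_{U_j\cap\{h>\La\}}h\,dz\le c\La^{1-\theta}\iint_{U_{j+1}\cap\{h>\beta\La\}}h^\theta\,dz+c\iint_{Q_{2r}\cap\{f>\beta\La\}}f\,dz
\end{equation}
for all $j\ge0$ and $\La>\La_j$, with $c=c(\data)$.

\subsection{Proof of the gradient estimate}
Let $0<\ep<1$. We may assume that $f\in L^{1+\ep}(Q_{2r})$, since otherwise there is nothing to prove. For $k>0$, set
\[
h_k=\min\{h,k\}\quad\text{and}\quad\Phi_j=\iint_{U_j}h_k^\ep h\,dz.
\]
We multiply \eqref{level} by $\ep\La^{\ep-1}$ and integrate over the (possibly empty) range $\La_j<\La<k$. By Fubini's theorem, the left-hand side becomes $\iint_{U_j}(h_k^\ep-\La_j^\ep)_+h\,dz$. Since $\min\{h/\beta,k\}\le h_k/\beta$ and $h^\theta h_k^{1-\theta}\le h$, we obtain
\begin{align*}
\Phi_j-\La_j^\ep\iint_{Q_{2r}}h\,dz
&\le c\ep\iint_{U_{j+1}}h^\theta\int_0^{h_k/\beta}\La^{\ep-\theta}\,d\La\,dz
+c\ep\iint_{Q_{2r}}f\int_0^{f/\beta}\La^{\ep-1}\,d\La\,dz\\
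&\le c_2\ep\,\Phi_{j+1}+c_2\iint_{Q_{2r}}f^{1+\ep}\,dz,
\end{align*}
where $c_2=c\beta^{-2}(1-\theta)^{-1}$ depends only on $\data$. Now let
\[
\ep<\ep_0=\min\Bigl\{\frac1{4c_2},\frac2{q(n+2)}\Bigr\}.
\]
Then $\La_j^\ep\le2^j\La_0^\ep$, and so
\[
\Phi_j\le\tfrac14\Phi_{j+1}+2^j\Gamma,\quad\text{where}\quad
\Gamma=\La_0^\ep\iint_{Q_{2r}}h\,dz+c_2\iint_{Q_{2r}}f^{1+\ep}\,dz.
\]
By induction, $\Phi_0\le4^{-j}\Phi_j+2\Gamma$ for every $j$. As $\Phi_j\le k^\ep\iint_{Q_{2r}}h\,dz$, it follows that $\Phi_0\le2\Gamma$. We let $k\to\infty$ and use the definitions of $\La_0$ and $\la_0$ to arrive at
\[
\fiint_{Q_r(z_0)}h^{1+\ep}\,dz\le c\left(\fiint_{Q_{2r}}h\,dz+\fiint_{Q_{2r}}(f+1)\,dz\right)^{1+\frac{\ep q}2}+c\fiint_{Q_{2r}}f^{1+\ep}\,dz
\]
with $c=c(\data,\|a\|_{L^\infty(\Om_T)})$. Finally, let $Y=\fiint_{Q_{2r}}(f+1)^{1+\ep}\,dz\ge1$. By H\"older's inequality and $q\ge2$,
\[
\left(\fiint_{Q_{2r}}(f+1)\,dz\right)^{1+\frac{\ep q}2}+\fiint_{Q_{2r}}f^{1+\ep}\,dz\le Y^{\frac{1+\ep q/2}{1+\ep}}+Y\le2Y^{\frac q2}.
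\]
This proves Theorem~\ref{main}.\qed

\end{document}
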